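\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{A nonlinear Strassen law without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a measure-preserving linear operator on an abstract Wiener space $(X,H,\mu)$. If $S$ is strongly mixing, the limit points of $(2\log n)^{-1/2}S^nx$ form the unit ball of $H$. Parekh extended this law to a continuous parameter, to higher Gaussian chaoses and to their continuous images. We remove the mixing hypothesis from his theorem and determine the limit set for every $S$. The main step is to show that a finite orbit of $S$ always fills out a deterministic convex body, up to an expected error that depends neither on $S$ nor on the length of the orbit. We also answer two questions of Parekh: the classical form of Strassen's law does not imply mixing, and it does not follow from ergodicity.
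\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strassen's law of the iterated logarithm \cite{Str64} says that the rescaled Brownian paths $(2\e\log\log(1/\e))^{-1/2}B(\e\,\cdot)$ accumulate, as $\e\to0$, exactly on the unit ball of the Cameron--Martin space. It has been carried over to many other Gaussian processes \cite{Oo73,Man76,Arc95} and to multiple Wiener integrals \cite{MO87}. Parekh \cite{Par24} put such results in a dynamical form. He proved a Strassen law for continuous functions of finitely many Gaussian chaoses under any strongly mixing scaling, and applied it to singular SPDEs. In all of these works the limit set is the unit ball or an image of it, and the proof relies on the decorrelation of distant scales.

The aim of this paper is to find the limit set when nothing is assumed about decorrelation. In \cite[Section 2.1]{Par24} it is shown that strong mixing implies the Strassen law and that the Strassen law implies ergodicity, and it is asked whether either implication can be reversed. It is also suggested there that a Cantor spectral measure should give the ball of radius $\sqrt{\log_32}$. We settle these questions along the way.

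We begin with the setting. Let $(X,H,\mu)$ be an abstract Wiener space. Write $|\cdot|$ for the norm of $H$ and $B(H)$ for its closed unit ball, and put
\[
u_t:=\sqrt{2\log t},\qquad \sigma:=\sup_{h\in B(H)}\|h\|_X .
\]
A \emph{measure-preserving operator} is a bounded operator $S$ on $H$ with $SS^*=I$. We identify it with its measurable linear extension to $X$, which preserves $\mu$ and satisfies $\ip{Sx}{g}=\ip{x}{S^*g}$ a.e.\ for each $g\in H$, see \cite[Appendix A]{Par24}. With $x$ sampled from $\mu$, define
\[
w_N(g):=\E\max_{0\le n<N}\ip{S^nx}{g},\qquad
W_N:=\{h\in H:\ip hg\le w_N(g)\text{ for all }g\in H\}.
\]
The number $w_N(g)$ is the expected maximum of a real stationary Gaussian sequence, so it depends only on the correlations $\ip{S^ng}{g}$. The function $w_N$ is a seminorm with $w_N\le u_N|\cdot|$. Hence every subsequence of $(w_N/u_N)$ has a further subsequence that converges pointwise on $H$. Let $\PP(S)$ be the set of all the limits so obtained, and set
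\begin{equation}\label{L}
\LL(S):=\bigcup_{p\in\PP(S)}B_p,\qquad B_p:=\{h\in H:\ip hg\le p(g)\text{ for all }g\in H\}.
\end{equation}
This is a deterministic subset of $B(H)$. Our first result concerns the linear, discrete-time problem. We write $d_X$ for the Hausdorff distance in $X$.

\begin{thm}\label{linear}
Let $S$ be any measure-preserving operator.
\begin{enumerate}
\item For every $N\ge1$ and every $h\in W_N$,
\[
\E\min_{0\le n<N}\|S^nx-h\|_X\le \E\|x\|_X+\sigma .
\]
\item Almost surely, $d_X\big(\{S^nx:0\le n<N\},W_N\big)=o(\sqrt{\log N})$ as $N\to\infty$.
\item Almost surely, $(S^nx/u_n)_{n\ge2}$ is relatively compact in $X$ and its set of limit points is $\LL(S)$.
\end{enumerate}
\end{thm}

The bound in (1) is optimal up to a constant factor, since the left side is $\E\|x\|_X$ when $N=1$ and $\sigma\le\sqrt{\pi/2}\,\E\|x\|_X$. For independent samples, convergence of the normalized sample to $B(H)$ is due to Goodman \cite{Goo88}. Convex hulls of weakly dependent and of nonstationary Gaussian sequences are studied in \cite{DP20,Dav26}. Concentration of measure alone shows that the \emph{convex hull} of the orbit is close to $W_N$. The content of Theorem \ref{linear} is that the orbit itself leaves no holes in this hull.

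Stationarity is essential for this. If $\gamma,\gamma_0,\gamma_1,\dots$ are independent standard Gaussians, then the vectors $(\gamma_0,\gamma),(\gamma,\gamma_0),(\gamma_1,\gamma),(\gamma,\gamma_1),\dots$ are all standard Gaussian in $\mathbb R^2$, but their limit shape is a cross.

We turn to higher chaoses. A Borel map $T$ from $X$ to a separable Banach space is a \emph{chaos of order} $k\ge1$ if its composition with every continuous linear functional lies in the $k$th homogeneous Wiener chaos. Its homogeneous form is $T_\hm(h):=\E\,T(x+h)$, $h\in H$. Given chaoses $T^i:X\to Y_i$ of orders $k_i$, $1\le i\le m$, we write
\[
Y:=Y_1\times\dots\times Y_m,\quad T:=(T^i)_i,\quad T_\hm:=(T^i_\hm)_i,\quad D_\delta(y):=(\delta^{k_i}y_i)_i .
\]
The following is our main result.

\begin{thm}\label{main}
Let $(R_\e)_{\e\in(0,1]}$ be any family of measure-preserving operators, and let $T^1,\dots,T^m$ be chaoses as above. Assume that each $Y_i$ carries a strongly continuous multiplicative semigroup $(Q^i_\e)_{\e\in(0,1]}$ of bounded operators such that $Q_\e:=\bigoplus_iQ^i_\e$ satisfies
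\[
T\circ R_\e=Q_\e\circ T\quad\mu\text{-a.e., for each }\e\in(0,1].
\]
Let $\mathcal M\subset Y$ be a closed set such that, for each $\delta>0$, $D_\delta T(x)\in\mathcal M$ almost surely. Then
\[
K:=T_\hm\big(\LL(R_{1/e})\big)
\]
is a compact subset of $\mathcal M$. For every continuous map $\Phi$ from $\mathcal M$ to a Banach space, the set of cluster points as $\e\to0$ of
\[
\Phi\Big((2\log\log(1/\e))^{-k_1/2}Q^1_\e T^1(x),\ \dots,\ (2\log\log(1/\e))^{-k_m/2}Q^m_\e T^m(x)\Big)
\]
is almost surely $\Phi(K)$.
\end{thm}

The main theorem of \cite{Par24}, Theorem 1.3 there, has the same hypotheses together with strong mixing of the $R_\e$. In that case $\LL(R_{1/e})=B(H)$ by the next result, and we recover his theorem. In Section \ref{further} we also remove the semigroups $Q^i$: if $(R_\e)$ is a strongly continuous semigroup on $H$, the law holds precisely when $T(R_\e x)$ is locally bounded in $\e$.

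Next we characterize the operators that obey the law in its classical form. For a unit vector $g$ and $\rho\in(0,1)$ let
\[
b_N(g,\rho):=\#\{0\le n<N:\ip{S^ng}{g}\ge\rho\}.
\]

\begin{thm}\label{criteria}
One has $\LL(S)=B(H)$ if and only if $\limsup_Nw_N(g)/u_N=1$ for every unit vector $g$. Moreover:
\begin{enumerate}
\item It is sufficient that for every unit vector $g$ there be a sequence $N\to\infty$ along which $b_N(g,\rho)\le N^{\frac{1-\rho}{1+\rho}+o(1)}$ for all $\rho\in(0,1)$.
\item It is necessary that for every unit vector $g$ there be a sequence $N\to\infty$ along which $b_N(g,\rho)\le N^{1-\rho+o(1)}$ for all $\rho\in(0,1)$.
\end{enumerate}
\end{thm}

For comparison, strong mixing means that $b_N(g,\rho)$ is always bounded in $N$, and ergodicity means that it is always $o(N)$. Thus the classical law is a polynomial condition lying between the two. Condition (1) comes from a standard second moment argument and is in the spirit of \cite{Arc95}. The exponents in (1) and (2) differ by a factor of less than two. We do not determine the best such exponents, and we do not claim a closed form for $w_N$ in general.

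For many singular spectra, however, \eqref{L} can be evaluated. The \emph{spectral measure} of $g\in H$ is the symmetric measure $\nu_g$ on $\mathbb T=\mathbb R/\mathbb Z$ with $\hat\nu_g(n)=\ip{S^ng}{g}$ for $n\ge0$. The operator $S$ is ergodic if and only if every $\nu_g$ is atomless, see \cite{Mar49} or \cite[Appendix A]{Par24}.

\begin{thm}\label{examples}
\begin{enumerate}
\item Let $S$ be the shift of the stationary Gaussian sequence whose spectral measure is the middle-thirds Cantor measure. Then $S$ is not strongly mixing, and $\LL(S)=B(H)$.
\item Let $\alpha\in[0,1]$. If every $\nu_g$ vanishes on Borel sets of Hausdorff dimension less than $\alpha$, then $\LL(S)\supset\sqrt\alpha\,B(H)$. For each $\alpha$ there is an ergodic $S$ that satisfies this hypothesis and has $\LL(S)=\sqrt\alpha\,B(H)$.
\item There is an ergodic operator on a space $H_1\oplus H_2$, with both summands infinite-dimensional, for which $\LL(S)=B(H_1)\cup B(H_2)$. For each $a\in(0,1)$ there is another one for which $\LL(S)=\sqrt a\,B(H_1)\times\sqrt{1-a}\,B(H_2)$.
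\end{enumerate}
\end{thm}

So neither of Parekh's implications can be reversed. The square root of the dimension is not the radius for the Cantor measure, but it is the best general lower bound. Part (3) shows that the union in \eqref{L} is needed and that the sets $B_p$ need not be ellipsoids.

The proof of Theorem \ref{linear} borrows an idea from the solution of Talagrand's convexity problem by Hua, Song and Tudose \cite[Proposition 3.3]{HST26}: a finite partition of Gaussian space can be replaced by a log-concave partition of unity with nearly the same masses and barycenters. A related log-concavity property of Gaussian models with a transitive symmetry is used by Aronow and Lopatto \cite{AL26} for spin glasses. Our contribution is to combine this idea with an averaging over time shifts, which gives all the relevant pieces the \emph{same} barycenter. The passage to higher chaoses uses finite-rank approximation, as in \cite{HW15,Par24}.

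\medskip\noindent
\textbf{Organization.} Section 2 contains the proofs of Theorems \ref{linear} and \ref{main}. In Section 3 we prove Theorems \ref{criteria} and \ref{examples}. Section 4 treats chaoses for which no semigroup $Q$ is available. Appendix A recalls a tail bound for Gaussian chaos.

\medskip\noindent
\textbf{Notation and Conventions.} We regard each $\ell\in X^*$ as an element of $H$. We fix an orthonormal basis $(e_i)$ of $H$ contained in $X^*$, so that $P_dx:=\sum_{i\le d}\ip{x}{e_i}e_i$ is continuous on $X$. The following facts are standard \cite{Bog98,Led96}. The ball $B(H)$ is compact in $X$, and we always give it the topology of $X$, which agrees there with the weak topology of $H$. The unit ball of $X^*$ is totally bounded in $H$. One has $P_dx\to x$ in $L^1(\mu;X)$ and uniformly on $B(H)$.

A function $f$ is \emph{$L$-Lipschitz along $H$} if $|f(x+h)-f(x)|\le L|h|$ for $h\in H$. For such functions, with arbitrary dependence among the $f_i$,
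\begin{equation}\label{conc}
\operatorname{Var}f\le L^2,\qquad \P\big(\pm(f-\E f)\ge t\big)\le e^{-t^2/2L^2},\qquad \E\max_{1\le i\le N}f_i\le\max_{i}\E f_i+Lu_N .
\end{equation}
A path $a(t)$ is \emph{precompact at infinity} if every sequence $t_j\to\infty$ has a subsequence along which $a(t_j)$ converges. Numbered references to \cite{Par24} follow its arXiv version.

\section{Proofs of main theorems}

\subsection{Strassen law for arbitrary measure-preserving operators}

We start with two lemmas on log-concave weights. The first is an approximate form of \cite[Proposition 3.3]{HST26}, and the proof uses the same variational problem.

\begin{lem}\label{softmax}
Let $\Gamma$ be a standard Gaussian vector in a Euclidean space $V$. Let $\tau$ be a random variable on the same probability space with values in a finite set $J$. For each $\eta>0$ there are log-concave functions $\pi_j:V\to(0,1]$, $j\in J$, with $\sum_j\pi_j=1$ and
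\[
\big|\E\pi_j(\Gamma)-\P(\tau=j)\big|<\eta,\qquad \big|\E[\Gamma\pi_j(\Gamma)]-\E[\Gamma1_{\tau=j}]\big|<\eta .
\]
\end{lem}

\begin{proof}
For $\theta=(v_j,c_j)_{j\in J}\in(V\times\mathbb R)^J$ put $\lambda_j(y)=\ip{v_j}{y}+c_j$ and
\[
\Psi(\theta)=\E\log\sum_je^{\lambda_j(\Gamma)}-\E\lambda_\tau(\Gamma).
\]
This function is nonnegative and continuously differentiable. The functions $\pi_j=e^{\lambda_j}/\sum_ie^{\lambda_i}$ are log-concave, and the differences in the statement are $\partial_{c_j}\Psi$ and $\nabla_{v_j}\Psi$. Let $\theta$ minimize $\Psi(\theta)+\delta|\theta|^2$. Then $\delta|\theta|^2\le\Psi(0)=\log|J|$, so $|\nabla\Psi(\theta)|=2\delta|\theta|\le2\sqrt{\delta\log|J|}$. Take $\delta$ small.
\end{proof}

\begin{lem}[Harg\'e \cite{Har04}]\label{harge}
Let $\Gamma$ be as above and let $\pi:V\to(0,1]$ be log-concave. Put $a=\E[\Gamma\pi(\Gamma)]/\E\pi(\Gamma)$. Then $\E[\varphi(\Gamma-a)\pi(\Gamma)]\le\E\varphi(\Gamma)\,\E\pi(\Gamma)$ for every convex $\varphi:V\to\mathbb R$.
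\end{lem}

\begin{proof}[Proof of Theorem \ref{linear}(1)]
Fix $d$ and set $Z_n(x)=P_dS^nx$. We will show that
\begin{equation}\label{findim}
\E\min_{0\le n<N}\|Z_n-z\|_X\le\E\|Z_0\|_X+\sigma\qquad\text{for all }z\in P_dW_N .
\end{equation}
The theorem follows by taking $z=P_dh$ and letting $d\to\infty$.

\emph{Step 1: $z$ as a barycenter.} Consider the vectors
\begin{equation}\label{bary}
z=\sum_{n=0}^{N-1}\E[\chi_n(x)Z_n(x)],
\end{equation}
where the $\chi_n\ge0$ are measurable and sum to $1$. They form a convex subset of $P_dH$ whose support function at $g\in P_dH$ is $\E\max_n\ip{Z_n}{g}=w_N(g)$. Its closure therefore contains $P_dW_N$. The left side of \eqref{findim} is continuous in $z$, so we may assume \eqref{bary}.

\emph{Step 2: averaging over shifts.} Let $U$ be uniform on $\{0,\dots,2N-2\}$ and independent of $x$. Given $(x,U)$, choose $n\in\{0,\dots,N-1\}$ with probability $\chi_n(S^Ux)$ and put $\tau=U+n$. Let $I=\{N-1,\dots,2N-2\}$. If $j\in I$, then $j-n$ is a possible value of $U$ for every $0\le n<N$. Also $Z_j(x)=Z_n(S^{j-n}x)$, and $S$ preserves $\mu$. Hence for $j\in I$,
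\begin{align*}
\P(\tau=j)&=\frac1{2N-1}\sum_{n}\E\chi_n(S^{j-n}x)=\frac1{2N-1},\\
\E[Z_j1_{\tau=j}]&=\frac1{2N-1}\sum_n\E\big[(\chi_nZ_n)(S^{j-n}x)\big]=\frac z{2N-1}.
\end{align*}

\emph{Step 3: log-concave weights.} Let $V\subset H$ be the span of the vectors $(S^*)^je_i$ with $j\in I$ and $i\le d$. Let $\Gamma$ be the orthogonal projection of $x$ onto $V$. This is a standard Gaussian vector in $V$, and $Z_j=P_dS^j\Gamma$ for $j\in I$. Apply Lemma \ref{softmax} to $\Gamma$ and $\tau$. For $j\in I$ set $p_j=\E\pi_j(\Gamma)$ and $z_j=\E[Z_j\pi_j(\Gamma)]/p_j$. By Step 2, $p_j\to1/(2N-1)$ and $z_j\to z$ as $\eta\to0$. Lemma \ref{harge} with $\varphi(y)=\|P_dS^jy\|_X$ gives
\[
\E\big[\|Z_j-z_j\|_X\,\pi_j(\Gamma)\big]\le p_j\,\E\|Z_0\|_X .
\]
Put $f=\min_{j\in I}\|Z_j-z\|_X$, $\pi=\sum_{j\in I}\pi_j(\Gamma)$ and $\bar p=\E\pi$. Summing over $j\in I$, we get $\E[f\pi]\le\bar p\,\E\|Z_0\|_X+o(1)$ as $\eta\to0$. Moreover $\bar p\to N/(2N-1)>1/2$.

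The function $f$ is $\sigma$-Lipschitz along $H$, and $0\le\pi\le1$. So for small $\eta$,
\[
\bar p\,\E f-\E[f\pi]=-\operatorname{Cov}(f,\pi)\le\sigma\sqrt{\bar p(1-\bar p)}\le\sigma\bar p .
\]
Divide by $\bar p$ and let $\eta\to0$ to obtain $\E f\le\E\|Z_0\|_X+\sigma$. Since $I$ consists of $N$ consecutive integers, stationarity gives \eqref{findim}.
\end{proof}

The next lemma collects some deterministic properties of $W_N$. By the Hahn--Banach theorem, the support functions of $W_N$ and $B_p$ are $w_N$ and $p$. Both sets are convex and compact in $X$.

\begin{lem}\label{bodies}
We have $w_N\le w_{N+1}$ and $w_{2N}\le w_N+|\cdot|$. In particular $W_N\subset W_{2N}\subset W_N+B(H)$, and $\PP(S)$ is unchanged if $N$ is restricted to powers of $2$, or to powers of $3$. If $w_N/u_N\to p$ along a sequence, then $d_X(W_N/u_N,B_p)\to0$ along that sequence. The set $\LL(S)$ is compact.
\end{lem}

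\begin{proof}
Let $M$ and $M'$ be the maxima of $\ip{S^nx}{g}$ over $[0,N)$ and $[N,2N)$. They have the same law, with variance at most $|g|^2$. Hence $w_{2N}(g)=\E M+\frac12\E|M-M'|\le w_N(g)+|g|$. Next,
\[
d_X(W_N/u_N,B_p)=\sup_{\|\ell\|_{X^*}\le1}|w_N(\ell)/u_N-p(\ell)|.
\]
This tends to zero because the seminorms are $1$-Lipschitz on $H$ and the supremum runs over a totally bounded subset of $H$. It follows that $\LL(S)$ is the set of limits of sequences $h_j\in W_{N_j}/u_{N_j}$ with $N_j\to\infty$. This is a closed subset of $B(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}(2) and (3)]
Let $\Delta_N(x)$ be the Hausdorff distance in (2). We first show that $\E\Delta_N=o(u_N)$. Fix $\eta>0$.

Since $W_N\subset u_NB(H)$, the set $W_N$ contains an $\eta u_N$-net for $\|\cdot\|_X$ of cardinality at most $A_\eta$, where $A_\eta$ does not depend on $N$. Applying (1) at each point of the net gives
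\[
\E\sup_{h\in W_N}\min_{n<N}\|S^nx-h\|_X\le\eta u_N+A_\eta(\E\|x\|_X+\sigma).
\]
For the other half of the distance, recall that $\dist(y,W_N)=\sup_{\|\ell\|_{X^*}\le1}(\ell(y)-w_N(\ell))$. Choose an $\eta$-net $\ell_1,\dots,\ell_A$ of the unit ball of $X^*$ for the norm of $H$. Let $\psi(y)$ be the supremum of $\ell(y)$ over all $\ell$ with $\|\ell\|_{X^*}\le2$ and $|\ell|\le\eta$. Then $\psi\le2\|\cdot\|_X$, the function $\psi$ is $\eta$-Lipschitz along $H$, and
\[
\max_{n<N}\dist(S^nx,W_N)\le\sum_{i\le A}\Big|\max_{n<N}\ell_i(S^nx)-w_N(\ell_i)\Big|+\max_{n<N}\psi(S^nx)+\eta u_N .
\]
By \eqref{conc} the right side has expectation at most $A\sigma+2\E\|x\|_X+2\eta u_N$. As $\eta$ is arbitrary, $\E\Delta_N=o(u_N)$.

The function $\Delta_N$ is $\sigma$-Lipschitz along $H$. By \eqref{conc}, for each $\eta>0$ we have $\P(\Delta_N>2\eta u_N)\le N^{-\eta^2/\sigma^2}$ for large $N$. This is summable along $N=2^j$. Therefore, almost surely,
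\begin{equation}\label{dyadic}
\Delta_{2^j}(x)=o(u_{2^j})\qquad\text{and}\qquad\Delta_{2^j}(S^{2^j}x)=o(u_{2^j}).
\end{equation}
For $2^j\le N\le2^{j+1}$, Lemma \ref{bodies} gives $\Delta_N\le\max(\Delta_{2^j},\Delta_{2^{j+1}})+\sigma$. This proves (2).

Finally, $u_n/u_{2^j}\to1$ uniformly over $2^j\le n<2^{j+1}$. So the second part of \eqref{dyadic} gives
\[
d_X\big(\{S^nx/u_n:2^j\le n<2^{j+1}\},\,W_{2^j}/u_{2^j}\big)\to0 .
\]
By Lemma \ref{bodies}, the sets $W_{2^j}/u_{2^j}$ form a relatively compact sequence for $d_X$ whose limit points are exactly the $B_p$ with $p\in\PP(S)$. This proves (3).
\end{proof}

\subsection{Strassen law for higher Gaussian chaos}

In this subsection $T$ denotes a single chaos of order $k$. Put $\|T\|_2=(\E\|T\|^2)^{1/2}$ and $[T]=\sup_{h\in B(H)}\|T_\hm(h)\|$. It is known \cite{Bor84,AG93} that $\|T\|_2<\infty$ and $\E\|T\|^4\le9^k\|T\|_2^4$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give $[T]\le\sqrt e\,\|T\|_2$.

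Let $T^{(d)}$ be the conditional expectation of $T$ given $P_dx$. It is the polynomial $\sum_{|\beta|=k}y_\beta H_\beta$ in the first $d$ coordinates, where the $H_\beta$ are products of monic Hermite polynomials and $y_\beta=\E[TH_\beta]/\beta!$. Its part of degree $k$ is
\[
(T^{(d)})_\hm(h)=\sum_{|\beta|=k}y_\beta\prod_{i\le d}\ip{h}{e_i}^{\beta_i}=T_\hm(P_dh).
\]
By martingale convergence, $T^{(d)}\to T$ almost surely and in $L^2$. Hence $T_\hm\circ P_d\to T_\hm$ uniformly on $B(H)$, and $T_\hm$ is continuous on $B(H)$.

We state the next lemma for families of chaoses, as this will be needed in Section \ref{further}. By what was just said, a single chaos always satisfies its hypotheses.

\begin{lem}\label{transfer}
Let $S$ be measure-preserving. Let $(T_s)$ be a countable family of chaoses of order $k$ with values in the same space. Assume that $F:=\sup_s\|T_s\|$ is a.s.\ finite and that
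\[
\eta_d:=\sup_s\sup_{h\in B(H)}\|(T_s)_\hm(h)-(T_s)_\hm(P_dh)\|\to0 .
\]
Then the following holds for a.e.\ $x$. Whenever $n_j\to\infty$ and $S^{n_j}x/u_{n_j}\to h\in B(H)$ in $X$,
\[
\sup_s\big\|u_{n_j}^{-k}\,T_s(S^{n_j}x)-(T_s)_\hm(h)\big\|\to0 .
\]
\end{lem}

\begin{proof}
Any finite subfamily is a chaos with values in a product space, which we give the maximum norm. Choose $M$ with $\P(F>M)<9^{-k}/4$. By the fourth moment bound and the Paley--Zygmund inequality, every finite subfamily has second moment at most $2M^2$. Hence $\E F^2<\infty$.

Put $F_d=\sup_s\|T_s-T_s^{(d)}\|$, so that $\|F_d\|_2\le2\|F\|_2$. Apply Lemma \ref{borell} to finite subfamilies of $(T_s-T_s^{(d)})$ and take a monotone limit. This gives
\[
\P\big(F_d>\eta_dv^k+2C_k\|F\|_2v^{k-1}\big)\le e^{-v^2/2},\qquad v\ge1 .
\]
With $v=2u_n$, the Borel--Cantelli lemma shows that almost surely $\limsup_nu_n^{-k}F_d(S^nx)\le2^k\eta_d$ for every $d$.

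Fix such an $x$ and a sequence $(n_j)$ as in the statement. The coefficients of the polynomials $T_s^{(d)}$ are bounded uniformly in $s$, and $P_d$ is continuous on $X$. So $u_{n_j}^{-k}T_s^{(d)}(S^{n_j}x)\to(T_s)_\hm(P_dh)$ uniformly in $s$. The upper limit of the quantity in the statement is therefore at most $(2^k+1)\eta_d$. Let $d\to\infty$.
\end{proof}

\subsection{Continuous parameter and contraction principle}

\begin{proof}[Proof of Theorem \ref{main}]
We pass to additive time by setting $S_t=R_{e^{-t}}$, $G_t=Q_{e^{-t}}$ and $S=S_1$. For $t>1$ let
\[
a(t,x)=D_{1/u_t}G_tT(x).
\]
Iterating the intertwining relation gives $G_nT(x)=T(S^nx)$ almost surely. By Theorem \ref{linear}(3) and Lemma \ref{transfer}, the sequence $(a(n,x))_{n\ge2}$ is a.s.\ relatively compact, with set of limit points $K=T_\hm(\LL(S))$. The set $K$ is compact because $T_\hm$ is continuous on $B(H)$.

We claim that $G_sK=K$ for each $s\ge0$. The operator $G_s$ commutes with $G_n$ and with $D_\delta$. So almost surely, for all $n\ge2$,
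\[
G_sa(n,x)=D_{1/u_n}G_nG_sT(x)=a(n,S_sx).
\]
The set of limit points of the left side is $G_sK$. That of the right side is $K$, since $S_sx$ has law $\mu$. Both sets are deterministic, which proves the claim.

For $s\in[0,1]$ we have $a(n+s,x)=D_{u_n/u_{n+s}}G_sa(n,x)$. The map $(s,y)\mapsto G_sy$ is jointly continuous by the uniform boundedness principle, and $u_n/u_{n+s}\to1$. Thus $a(\cdot,x)$ is a.s.\ precompact at infinity, with cluster set $\bigcup_{s\in[0,1]}G_sK=K$.

For fixed $t$, the vector $a(t,x)$ has the law of $D_{1/u_t}T(x)$ and so lies in $\mathcal M$ almost surely. The path is continuous and $\mathcal M$ is closed. Hence almost surely the whole path lies in $\mathcal M$, and $K\subset\mathcal M$. Finally, if a path in $\mathcal M$ is precompact at infinity with cluster set $K$, then its image under a continuous map $\Phi$ has cluster set $\Phi(K)$.
\end{proof}

\section{Examples and applications}

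\subsection{Criteria in terms of correlations}

In the next two lemmas $g$ is a fixed unit vector and $N\to\infty$ along a fixed sequence. We write $r(n)=\ip{S^ng}{g}$, $u=u_N$, $w_N=w_N(g)$ and $b_N(\rho)=b_N(g,\rho)$. Let $(\xi_n)_{n\in\mathbb Z}$ be a centered stationary Gaussian sequence with covariance $r(|n|)$, so that $w_N=\E\max_{0\le n<N}\xi_n$.

\begin{lem}\label{second}
Let $\lambda\in[0,1]$. If $b_N(\rho)\le N^{1-2\lambda^2\rho/(1+\rho)+o(1)}$ for each $\rho\in(0,1)$, then $\liminf w_N/u\ge\lambda$. This applies in particular if $b_N(\rho)\le N^{1-\lambda^2+o(1)}$ for each $\rho$.
\end{lem}

\begin{proof}
Let $Z=\#\{0\le n<N:\xi_n\ge\lambda u\}$, so that $\E Z=N^{1-\lambda^2+o(1)}$. Put $\phi(\rho)=\rho/(1+\rho)$ and $r_+=\max(r,0)$. The Gaussian tail bound for $\xi_0+\xi_n$ gives
\[
\P(\xi_0\ge\lambda u,\ \xi_n\ge\lambda u)\le N^{-2\lambda^2/(1+r_+(n))}=N^{-2\lambda^2+2\lambda^2\phi(r_+(n))}.
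\]
Fix an integer $A$, and sort the indices $n$ according to the interval $[j/A,(j+1)/A]$ that contains $r_+(n)$. Since $\phi$ is increasing and $1$-Lipschitz, the hypothesis gives
\[
\sum_{0\le n<N}N^{2\lambda^2\phi(r_+(n))}\le N^{1+2/A+o(1)}.
\]
As $A$ is arbitrary, $\E Z^2\le N^{2-2\lambda^2+o(1)}$. So $\P(Z>0)\ge(\E Z)^2/\E Z^2\ge N^{-o(1)}$. By \eqref{conc} this forces $w_N\ge\lambda u-o(u)$.
\end{proof}

\begin{lem}\label{necessary}
If $w_N/u\to1$, then $b_N(\rho)\le N^{1-\rho+o(1)}$ for each $\rho\in(0,1)$.
\end{lem}

\begin{proof}
Let $A=\{0\le n<N:r(n)\ge\rho\}$ and $M=\max_{n\in A}\xi_n$. Passing to a subsequence, we may assume that $|A|=N^{s+o(1)}$ with $s\in[0,1]$. We must show that $s\le1-\rho$.

\emph{Step 1: $\E M\le(1-\rho+o(1))u$.} Fix $\delta\in(0,1)$. With probability tending to one, some $0\le n<N$ has $\xi_n\ge(1-\delta)u$, and every $0\le n<2N$ has $\xi_n\le(1+\delta)u$. By stationarity and a union bound, for large $N$,
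\[
\P\big(\xi_0\ge(1-\delta)u,\ M\le(1+\delta)u\big)\ge\frac1{2N}.
\]
The variable $M'=\max_{n\in A}(\xi_n-r(n)\xi_0)$ is independent of $\xi_0$, and it is at most $(1-\rho+2\delta)u$ on this event. Since $\P(\xi_0\ge(1-\delta)u)\le N^{-(1-\delta)^2}$, we get
\[
\P\big(M'\le(1-\rho+2\delta)u\big)\ge\tfrac12N^{-2\delta}.
\]
Then \eqref{conc} gives $\E M'\le(1-\rho+2\delta+\sqrt{2\delta})u+O(1)$. The claim follows because $M\le M'+|\xi_0|$ and $\delta$ is arbitrary.

\emph{Step 2: concavity.} Let $\mathcal N$ be the standard normal distribution function and put $\psi(y)=\mathcal N^{-1}(\P(M\le y))$. Since $M$ is a convex function of a Gaussian vector, $\psi$ is concave by Ehrhard's inequality \cite{Ehr83}. We estimate $\psi$ at three points.

By Step 1 there is $y_0=(1-\rho+o(1))u$ with $\psi(y_0)\ge0$.

Next let $y_1=w_N-2=(1+o(1))u$, so that $\P(\max_{0\le n<N}\xi_n>y_1)\ge3/4$. The translate of $A$ by a uniformly chosen integer in $(-N,N)$ covers any given point of $[0,N)$ with probability at least $|A|/2N$. Hence some $\lceil2N|A|^{-1}\log(2N)\rceil$ translates of $A$ cover $[0,N)$. Therefore $\P(M>y_1)\ge N^{s-1-o(1)}$, and $\psi(y_1)\le(\sqrt{1-s}+o(1))u$.

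Finally let $y_2=(1+\delta)u$ with $\delta>0$. A union bound gives $\P(M>y_2)\le N^{s-(1+\delta)^2+o(1)}$, so $\psi(y_2)\ge(\sqrt{(1+\delta)^2-s}-o(1))u$.

Concavity gives $\psi(y_1)\ge\frac{y_1-y_0}{y_2-y_0}\psi(y_2)$. In the limit this reads
\[
\sqrt{1-s}\ge\frac{\rho}{\rho+\delta}\sqrt{(1+\delta)^2-s},
\]
which is equivalent to $(1-s)(2\rho+\delta)\ge\rho^2(2+\delta)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
Let $g$ be a unit vector. If $g\in B_p$, then $p(g)=1$. Conversely, if $p(g)=1$, then some $h\in B_p\subset B(H)$ has $\ip hg=1$, and necessarily $h=g$. So $g\in\LL(S)$ if and only if $\limsup_Nw_N(g)/u_N=1$. Each $B_p$ is convex and contains $0$, so $\LL(S)=B(H)$ if and only if $\LL(S)$ contains every unit vector. Statements (1) and (2) now follow from Lemma \ref{second} with $\lambda=1$ and from Lemma \ref{necessary}.
\end{proof}

\subsection{Singular spectral measures}

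For a symmetric probability measure $\nu$ on $\mathbb T$, consider the real Hilbert space and the orthogonal operator
\[
H_\nu=\{g\in L^2(\nu;\mathbb C):g(-\theta)=\overline{g(\theta)}\},\qquad (S_\nu g)(\theta)=e^{2\pi i\theta}g(\theta).
\]
This is the shift of the stationary Gaussian sequence with spectral measure $\nu$, and $\nu_g=|g(\theta)|^2\nu$. The choice of $X$ plays no role in \eqref{L}.

Fix an infinite set $E\subset\{1,2,\dots\}$ and $q\in(0,1]$. Let $\omega_k$ be independent variables, equal to $\pm1$ with probability $q/2$ each and to $0$ otherwise. Let $\nu_{E,q}$ be the law of $\sum_{k\in E}\omega_k3^{-k}$ modulo $1$. This measure is atomless, and
\begin{equation}\label{fourier}
\hat\nu_{E,q}(n)=\prod_{k\in E}\big(1-q+q\cos(2\pi n3^{-k})\big).
\end{equation}
Put $\kappa_m=|E\cap[1,m]|/m$. The lower bound below rests on counting changes of digits, an argument that goes back to \cite{SS73}.

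\begin{prop}\label{digits}
Suppose that $E\cap[1,m]$ is a union of $o(m/\log m)$ intervals of integers, and let $S=S_\nu$ with $\nu=\nu_{E,q}$. Then for every $g\in H_\nu$,
\[
w_{3^m}(g)/u_{3^m}-\sqrt{\kappa_m}\,|g|\to0 .
\]
Consequently $\LL(S)=\sqrt{\limsup_m\kappa_m}\;B(H_\nu)$.
\end{prop}

\begin{proof}
We may assume that $|g|=1$ and, passing to a subsequence, that $\kappa_m\to\kappa$. Let $N=3^m$. Each element of $I_m=\{n\in\mathbb Z:|n|<3^m/2\}$ has a unique expansion $n=\sum_{j=1}^ma_j3^{j-1}$ with digits $a_j\in\{-1,0,1\}$.

\emph{Lower bound.} For $2\le k\le m$ we have $n3^{-k}\equiv a_k/3+a_{k-1}/9+\zeta$ modulo $1$, with $|\zeta|<1/18$. If $a_k\ne a_{k-1}$, the absolute value of this number lies in $(1/18,7/18)$. The corresponding factor in \eqref{fourier} then has modulus at most $1-q+q\cos(\pi/9)<1$.

So if $|\hat\nu(n)|\ge\rho$, there are at most $c=c(\rho,q)$ indices $k\in E\cap[2,m]$ with $a_k\ne a_{k-1}$. The integer $n$ is determined by these indices, the digits at them, the digit $a_1$, and the digits outside $E$. Hence
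\[
\#\{n\in I_m:|\hat\nu(n)|\ge\rho\}\le(3m+1)^c\,3^{1+m-m\kappa_m}=N^{1-\kappa+o(1)}.
\]
Now approximate the density of $\nu_g$ within $\rho/2$ in $L^1(\nu)$ by a trigonometric polynomial, of degree $A$ say. Then $\hat\nu_g(n)\ge\rho$ implies $|\hat\nu(n+l)|\ge\rho'$ for some $|l|\le A$, where $\rho'>0$ does not depend on $n$. Applying the last bound on $I_{m+1}$ gives $b_N(g,\rho)\le N^{1-\kappa+o(1)}$. By Lemma \ref{second}, $\liminf w_N(g)/u_N\ge\sqrt\kappa$.

\emph{Upper bound.} Let $L=\lceil2\log_3m\rceil$. Let $E'$ be the set of $j\in[1,m]$ such that $k-L<j\le k$ for some $k\in(E\cap[1,m])\cup\{m\}$. By hypothesis $|E'\setminus E|=o(m)$.

Suppose that $n,n'\in I_m$ have the same digits on $E'$. Then $(n-n')3^{-k}$ is within $3^{-L}$ of an integer for each $k\in E\cap[1,m]$. Also $|n-n'|\le3^{m-L}$, so $\sum_{k>m}|n-n'|3^{-k}\le3^{-L}$. Thus $(n-n')\theta$ is within $(m+1)3^{-L}$ of an integer for $\nu$-a.e.\ $\theta$, and
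\begin{equation}\label{close}
\|S^n-S^{n'}\|_{H\to H}\le2\pi(m+1)/m^2 .
\end{equation}
By stationarity, $w_N(g)$ is the expected maximum of $\ip{S^nx}{g}$ over $n\in I_m$. Choose one representative for each of the $3^{|E'|}$ patterns of digits on $E'$. Then \eqref{conc} and \eqref{close} give
\[
w_N(g)\le\sqrt{2|E'|\log3}+o(u_N)=(\sqrt\kappa+o(1))u_N .
\]
The last assertion of the proposition follows from \eqref{L} and Lemma \ref{bodies}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) The Cantor measure $\nu$ is the translate by $1/2$ of $\nu_{E,1}$ with $E=\{1,2,\dots\}$. The Fourier coefficients of the two measures have the same moduli. By \eqref{fourier}, $|\hat\nu(3^j)|=|\hat\nu(1)|\neq0$ for all $j$, so $S_\nu$ is not strongly mixing. The proof of the lower bound in Proposition \ref{digits} uses only these moduli, and here $\kappa_m=1$. So $w_N(g)/u_N\to|g|$ for every $g$, and $\LL(S_\nu)=B(H_\nu)$.

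(2) For the inclusion we may assume $\alpha>0$. Fix a unit vector $g$, and numbers $\rho\in(0,1)$ and $0<\beta<\alpha$. The set of $\theta$ with $\sup_{\delta>0}\delta^{-\beta}\nu_g([\theta-\delta,\theta+\delta])=\infty$ has Hausdorff dimension at most $\beta$ \cite[Proposition 4.9]{Fal03}, so it is $\nu_g$-null. Let $\nu'$ be the restriction of $\nu_g$ to a set of mass at least $1-\rho/2$ on which this supremum is bounded.

We use a standard energy estimate, compare \cite{Stri90}. The Fej\'er kernel satisfies $F_{2N}(\theta)\le C\min\big(N,N^{-1}\dist(\theta,\mathbb Z)^{-2}\big)$. Summing over dyadic distances, we get
\[
\sum_{0\le n<N}|\hat\nu'(n)|^2\le2\iint F_{2N}(\theta-\theta')\,\nu'(d\theta)\,\nu'(d\theta')=O(N^{1-\beta}).
\]
If $\hat\nu_g(n)\ge\rho$, then $|\hat\nu'(n)|\ge\rho/2$. Hence $b_N(g,\rho)=O(N^{1-\beta})$ for every $\beta<\alpha$. By Lemma \ref{second}, every $p\in\PP(S)$ satisfies $p\ge\sqrt\alpha\,|\cdot|$, so $B_p\supset\sqrt\alpha\,B(H)$.

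For sharpness take $q=2/3$ and
\begin{equation}\label{Ealpha}
E=\bigcup_{j\ge1}\{j^2,\dots,j^2+\lfloor2\alpha j\rfloor\}.
\end{equation}
Then $\kappa_m\to\alpha$, and $E\cap[1,m]$ consists of $O(\sqrt m)$ intervals. So the ergodic operator $S_\nu$ with $\nu=\nu_{E,2/3}$ has $\LL(S_\nu)=\sqrt\alpha\,B(H_\nu)$. Every arc of length $3^{-m}$ has $\nu$-mass at most $2\cdot3^{-m\kappa_m}$. Therefore $\nu$, and with it every $\nu_g$, vanishes on sets of dimension less than $\alpha$.

(3) In both examples $S=S_1\oplus S_2$, where $S_i$ is the shift with spectral measure $\nu_{E_i,1}$. All spectral measures of $S$ are then atomless, so $S$ is ergodic.

For the first example let $E_i$ be the union of the intervals $[(2j)!,(2j+1)!]$ over $j\ge1$ with $j\equiv i$ modulo $2$. Their densities $\kappa^i_m$ satisfy $\limsup_m\kappa_m^i=1$ and $\min(\kappa^1_m,\kappa^2_m)\to0$. By Proposition \ref{digits}, each $p\in\PP(S)$ vanishes on one summand and is a multiple of the norm on the other. Thus $p(g_1\oplus g_2)=c|g_i|$ for some $i$ and some $c\in[0,1]$, and $c=1$ occurs for both values of $i$. Hence $\LL(S)=B(H_1)\cup B(H_2)$.

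For the second example let $E_1$ be the set \eqref{Ealpha} with $\alpha=a$, and let $E_2$ be its complement. Let $N=3^m$, and let $E_1',E_2'$ be as in the proof of Proposition \ref{digits}, so that $|E_1'\cap E_2'|=o(m)$. Let $A$ be the set of $n\in I_m$ whose digits vanish on $E_1'\cap E_2'$. Since $I_m$ is a union of $N^{o(1)}$ translates of $A$, \eqref{conc} gives
\[
\E\max_{n\in A}\ip{S^nx}{g_i}=w_N(g_i)-o(u_N),\qquad g_i\in H_i .
\]
For any $n_1,n_2\in A$ there is an $n\in A$ that has the digits of $n_i$ on $E_i'$ for both $i$. Apply \eqref{close} to each $S_i$, and \eqref{conc} to the at most $N^2$ resulting differences. This gives $w_N(g_1\oplus g_2)\ge w_N(g_1)+w_N(g_2)-o(u_N)$. The reverse inequality holds because $w_N$ is a seminorm. So $\PP(S)$ consists of the single seminorm $p(g_1\oplus g_2)=\sqrt a\,|g_1|+\sqrt{1-a}\,|g_2|$, and $B_p$ is the stated product.
\end{proof}

\begin{rk}
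These examples also occur in continuous time. Regard $\nu_{E,q}$ as a measure on $[-1/2,1/2]$, and let $\mu$ be the law of the smooth stationary Gaussian process on $\mathbb R$ with this spectral measure. Let $X$ be the closure of its Cameron--Martin space for the norm $\sup_t|f(t)|/(1+|t|)$. Translations form a strongly continuous group on $X$ whose time-one map is $S_\nu$, so Theorem \ref{main} applies with $T$ the identity. In particular, \cite[Theorem 1.3]{Par24} becomes false if strong mixing is replaced by ergodicity.
\end{rk}

\section{Further generalizations}\label{further}

In Theorem \ref{main} the semigroups $Q^i$ make $T(R_\e x)$ a continuous path. We now show that local boundedness is all that is needed, and that it cannot be dispensed with. We use rational times so that no choice of version is involved. If the process has a right-continuous version, that version has the same cluster points along real times.

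\begin{thm}\label{bounded}
Let $(S_t)_{t\ge0}$ be a strongly continuous semigroup on $H$ with $S_tS_t^*=I$. Let $T=(T^1,\dots,T^m)$ be a tuple of chaoses. Put $K=T_\hm(\LL(S_1))$, and $a(t)=D_{1/u_t}T(S_tx)$ for rational $t\ge2$. The following are equivalent.
\begin{enumerate}
\item Almost surely, $\sup_{s\in\mathbb Q\cap[0,1]}\|T(S_sx)\|_Y<\infty$.
\item Almost surely, $\limsup_{t\to\infty}\|a(t)\|_Y<\infty$.
\item Almost surely, $a$ is precompact at infinity with cluster set $K$.
\end{enumerate}
If these hold, and $\mathcal M$ and $\Phi$ are as in Theorem \ref{main}, then $K\subset\mathcal M$ and the cluster set of $\Phi(a(t))$ is almost surely $\Phi(K)$.
\end{thm}

\begin{proof}
Write $S=S_1$, and let $F(x)$ be the supremum in (1). Clearly (3) implies (2). If (2) holds, then almost surely $F(S^nx)<\infty$ for all large $n$. So $\P(F<\infty)=\P(F\circ S^n<\infty)\to1$, which gives (1).

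Assume (1). For each $i$ and $s$, the map $T^i\circ S_s$ is a chaos of order $k_i$ with homogeneous form $T^i_\hm\circ S_s$. The adjoint semigroup is strongly continuous, so $(s,h)\mapsto S_sh$ is continuous from $[0,1]\times B(H)$ to $B(H)$. Hence $(s,h)\mapsto T_\hm(S_sh)$ is uniformly continuous on this compact set. Since $P_dh\to h$ uniformly on $B(H)$, Lemma \ref{transfer} applies to each family $(T^i\circ S_s)_{s\in\mathbb Q\cap[0,1]}$.

Let $t_j=n_j+s_j\to\infty$, with $n_j$ an integer and $s_j\in\mathbb Q\cap[0,1)$. By Theorem \ref{linear}(3), along a subsequence we have $S^{n_j}x/u_{n_j}\to h\in\LL(S)$ and $s_j\to s\in[0,1]$. By Lemma \ref{transfer}, $a(t_j)\to T_\hm(S_sh)$ along that subsequence.

Now $\ip{S^nS_s^*g}{S_s^*g}=\ip{S^ng}{g}$ for all $n$, so $w_N(S_s^*g)=w_N(g)$. It follows that $S_sB_p\subset B_p$ for each $p\in\PP(S)$, and hence that $T_\hm(S_sh)\in K$. Every point of $K$ is already reached along integer times, so (3) holds. The last assertion follows as in the proof of Theorem \ref{main}, since each $a(t)$ lies in $\mathcal M$ almost surely.
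\end{proof}

\appendix

\section{A tail bound for Gaussian chaos}

The following estimate is essentially due to Borell \cite{Bor84}, see also \cite{AG93,Led96}. We include a proof because Lemma \ref{transfer} needs a constant that does not depend on the target space.

\begin{lem}\label{borell}
For each $k\ge1$ there is a constant $C_k$ such that every chaos $T$ of order $k$ satisfies
\[
\P\big(\|T\|>[T]v^k+C_k\|T\|_2v^{k-1}\big)\le e^{-v^2/2},\qquad v\ge1 .
\]
\end{lem}

\begin{proof}
We have $T^{(d)}\to T$ almost surely, $[T^{(d)}]\le[T]$ and $\|T^{(d)}\|_2\le\|T\|_2$. So we may assume that $T$ is a polynomial on $\mathbb R^d$, equipped with the standard Gaussian measure $\gamma$.

Mehler's formula gives $T(z)=2^{k/2}\int T((z+y)/\sqrt2)\,\gamma(dy)$ for all $z$. Take $z=x+h$ with $|h|\le1$. The Cameron--Martin formula in the variable $y$ and the Cauchy--Schwarz inequality give
\[
\|T(x+h)\|\le M(x):=2^{k/2}\sqrt e\,\Big(\int\big\|T\big((x+y)/\sqrt2\big)\big\|^2\gamma(dy)\Big)^{1/2},
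\]
and $\E M^2=2^ke\|T\|_2^2$.

For $|h|\le1$, the polynomial $v\mapsto T(x+vh)$ has degree at most $k$, and its coefficient of $v^k$ is $T_\hm(h)$. It is bounded by $M(x)$ on $[-1,1]$. By Lagrange interpolation, its coefficients are bounded by $M(x)$ times a constant depending only on $k$. Thus
\[
\|T(x+vh)\|\le[T]v^k+C_k'M(x)v^{k-1},\qquad v\ge1 .
\]
The set $A=\{M^2\le2\E M^2\}$ has measure at least $1/2$. By the Gaussian isoperimetric inequality, the set of points $x+vh$ with $x\in A$ and $|h|\le1$ has measure at least $1-e^{-v^2/2}$. This proves the lemma.
\end{proof}

\end{document}
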